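\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\claimproof}{\renewcommand{\qedsymbol}{$\diamond$}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\NU}{NU}
\DeclareMathOperator{\SP}{SP}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[A non-revisiting characterisation of NU graphs]{A non-revisiting characterisation of ${\rm NU}$ graphs, with sharp bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2022, Siggers showed that a connected graph $H$ has a near-unanimity (${\rm NU}$) polymorphism exactly when the graph ${\rm Hom}(G,H;p)$ of extensions of a precolouring $p$ is always connected, up to a parity convention for bipartite $H$. We strengthen this characterisation: $H$ is an ${\rm NU}$ graph exactly when any $H$-colouring can be recoloured to any other without a vertex ever returning to a colour it has left.

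If $H$ has $n$ vertices, then each vertex is recoloured at most $n-1$ times, which is best possible. We also show that the largest diameter of ${\rm Hom}(G,H;p)$ over such $H$ is $\Theta(n^2)$, and that the least arity of an ${\rm NU}$ polymorphism of $H$ is $2^{\Theta(n^2)}$ in the worst case. The latter answers a question of Siggers. As an application, we get a sharp linear bound for shortest path reconfiguration in ${\rm NU}$ graphs.
\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and undirected, and loops are allowed. A graph is {\em reflexive} if all its vertices are looped. Throughout, $H$ is a connected graph with $n \geq 2$ vertices, and $n_G$ is the order of a graph $G$.

The vertices of $\Hom(G,H)$ are the homomorphisms $G \to H$, also called {\em $H$-colourings}, and $\phi \sim \psi$ when $\phi(u) \sim \psi(v)$ for all $u \sim v$ in $G$. Keeping only those edges whose ends differ at one vertex of $G$ gives the graph $\Col(G,H)$, whose paths are {\em recolouring paths}. A {\em precolouring} $p$ is a map to $V(H)$ from a set of $|p|$ vertices of $G$. Its extensions induce subgraphs $\Hom(G,H;p)$ and $\Col(G,H;p)$.

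When $H$ is bipartite, we take $G$ bipartite too, and fix a black and a white class in each. A subscript $B$, as in $\Hom_B$ or $\Col_B$, then restricts to the maps that preserve the classes. When $H$ is not bipartite the subscript has no effect. The empty graph counts as connected, of diameter $0$.

For $k \geq 3$, a {\em $k$-$\NU$ polymorphism} of $H$ is a homomorphism $H^k \to H$, from the categorical power, that takes the value $a$ whenever at least $k-1$ of its arguments equal $a$. A graph having one is {\em $k$-$\NU$}, and it is an {\em $\NU$ graph} if it is $k$-$\NU$ for some $k$.

Brightwell and Winkler \cite{BW00} proved that $\Hom(G,H)$ is connected for all $G$ exactly when $H$ is dismantlable. Building on \cite{LLZ05,LLT07,NU2}, Siggers proved the following version with precolourings. Closely related connectivity theorems for relational structures are in \cite{BBDL21}.

\begin{theorem}[{\cite[Theorem 3.1]{Sig}}]\label{thm:Sig}
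A connected graph $H$ is an $\NU$ graph if and only if $\Hom_B(G,H;p)$ is connected for all $(G,p)$.
\end{theorem}

For a $k$-$\NU$ graph $H$, Corollary 3.8 of \cite{Sig} bounds the diameter of $\Hom_B(G,H;p)$ by $2n\min(k-2,n)$. This gives recolouring paths of length at most $2n_Gn\min(k-2,n)$. (The bound $2n_Gn$ is stated in \cite[Section 4]{Sig} as a consequence, but it follows from the corollary only for $k=3$. For that case, \cite{Sig} also has a finer bound in terms of distances in $H$.)

How large $k$ may have to be is left open in \cite{Sig}. For reflexive chordal graphs, an arity linear in $n$ suffices \cite{BFHHM}, and Siggers remarks that $k-2<n$ in all the examples he knows. The general upper bound for structures with binary relations is $2^{3^n-1}+1$ \cite{BB17}, and some such structures do need doubly exponential arity \cite{Zhuk,BD}. Siggers asks whether this can happen for graphs.

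Our main result strengthens Theorem \ref{thm:Sig} and makes both of its sides quantitative.

\begin{definition}
A recolouring path is {\em non-revisiting} if no vertex of $G$ ever returns to a colour that it has left.
\end{definition}

\begin{theorem}\label{thm:main}
For a connected graph $H$ with $n \geq 2$ vertices, the following are equivalent.
\begin{enumerate}
\item $H$ is an $\NU$ graph.
\item For all $G$, any two vertices of $\Col_B(G,H)$ are joined by a non-revisiting path.
\item For all $(G,p)$, the diameter of $\Col_B(G,H;p)$ is at most $(n-1)(n_G-|p|)$.
\item For all $(G,p)$, the diameter of $\Hom_B(G,H;p)$ is at most $n^2-n$.
\item $H$ is $k$-$\NU$ for $k = 2^{n^2-n}+1$.
\end{enumerate}
\end{theorem}

The bound in $(3)$ is attained for all $n$ and $n_G$; see Example \ref{ex:path}. Our second result shows that the bound in $(4)$ and the exponent in $(5)$ have the right order.

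\begin{theorem}\label{thm:lower}
For every large enough $n$, there is a connected reflexive $\NU$ graph $H$ with at most $n$ vertices such that
\begin{enumerate}
\item $H$ has no $\NU$ polymorphism of arity at most $2^{n^2/58}$, and
\item $\Hom_B(G,H;p)$ has diameter at least $n^2/21$ for some precoloured tree $(G,p)$.
\end{enumerate}
The same holds with `bipartite' in place of `reflexive', and $232$ and $84$ in place of $58$ and $21$.
\end{theorem}

So the worst-case arity for graphs is $2^{\Theta(n^2)}$: it can be far larger than $n$, but it is never doubly exponential. We do not determine the best constant factor in this exponent, or in the diameter of $\Hom_B(G,H;p)$.

Section \ref{sect:bg} collects the results we quote. Theorem \ref{thm:main} is proved in Section \ref{sect:char}, where we also answer, in the negative, the question from \cite{Sig} of whether the square of every $\NU$ graph has an efficient dismantling. Theorem \ref{thm:lower} is proved in Section \ref{sect:sharp}. Section \ref{sect:SPR} gives the application to shortest paths.

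\section{Background results and definitions}\label{sect:bg}

We write $N(a)$ for the set of neighbours of $a$, which contains $a$ if $a$ is looped, and $N(A)$ for $\bigcup_{a \in A}N(a)$. Every $\Hom$-graph is reflexive. Composing adjacent homomorphisms with a fixed homomorphism, on either side, gives adjacent homomorphisms.

If $\phi \sim \psi$, then the maps that agree at each vertex with $\phi$ or with $\psi$ are pairwise adjacent homomorphisms. So the edge $\phi\psi$ can be {\em resolved} into a recolouring path, by changing each vertex on which $\phi$ and $\psi$ differ once.

\subsection{Dismantling the square}

A vertex $v$ of a graph $R$ is {\em dominated} by $v' \neq v$ if $N(v) \subseteq N(v')$. The map that sends $v$ to $v'$ and fixes all other vertices is then a {\em fold}. It is a retraction of $R$ onto $R-v$, and it is adjacent to the identity in $\Hom(R,R)$. A {\em dismantling} is a sequence of folds, each applied to the image of the last.

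Let $S = H^2$ if $H$ is not bipartite. If $H$ is bipartite, let $S$ be the component of $H^2$ consisting of the pairs whose coordinates lie in the same class; it inherits its classes from $H$. Any $\phi,\psi \in \Hom_B(G,H)$ give a homomorphism $(\phi,\psi): G \to S$. Let $\pi_1,\pi_2: S \to H$ be the projections, and let $\Delta$ be the subgraph induced by the pairs $(a,a)$.

\begin{fact}[{\cite[Theorem 3.1]{Sig}}; \cite{LLZ05} for reflexive graphs]\label{fact:square}
A connected graph $H$ is an $\NU$ graph if and only if $S$ dismantles to $\Delta$.
\end{fact}

\subsection{Critical tree obstructions}

A {\em critical tree obstruction} for $H$ is a tree $T$ with a precolouring $p$ of its leaves, such that $p$ extends to no $H$-colouring of $T$, while every proper subgraph of $T$ has an $H$-colouring that agrees with $p$.

\begin{fact}[{\cite[Corollary 3.2]{Sig}}; see also \cite{LLZ05,LLT07,NU2}]\label{fact:trees}
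Let $k \geq 3$. A connected $\NU$ graph is $k$-$\NU$ if and only if each of its critical tree obstructions has fewer than $k$ leaves.
\end{fact}

\section{Characterisations of ${\rm NU}$ graphs}\label{sect:char}

In this section we prove Theorem \ref{thm:main}. Each of $(3)$ and $(4)$ implies $(1)$ by Theorem \ref{thm:Sig}, and $(5)$ implies $(1)$ trivially. Subsection \ref{sub:paths} gives $(1) \Rightarrow (2) \Rightarrow (3)$ and $(1) \Rightarrow (4)$, and Subsection \ref{sub:arity} gives $(1) \Rightarrow (5)$. Both use a special kind of dismantling.

\subsection{One-sided dismantlings}

A fold in a subgraph of $S$ is {\em one-sided} if it sends a pair $(a,b)$ to a pair $(c,b)$. Larose, Loten and Tardif \cite{LLT07} dismantle products along one coordinate in order to construct homomorphisms to structures with finite duality, and the next lemma is an instance of their technique. We give a direct proof that covers bipartite graphs too. It uses the standard way of getting a fold from a walk that starts at the identity \cite{BW00,LLZ05,LLT07}.

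\begin{lemma}\label{lem:onesided}
If $H$ is an $\NU$ graph, then $S$ dismantles to $\Delta$ by one-sided folds.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:Sig} to $S$ with the precolouring $(a,a) \mapsto a$. This gives a walk $\pi_1 = h_0, h_1, \dots, h_\ell = \pi_2$ in $\Hom_B(S,H)$ with $h_j(a,a) = a$ for all $j$ and $a$.

Suppose that one-sided folds have reduced $S$ to a graph $R$ properly containing $\Delta$, and let $r: S \to R$ be their composition. The maps
\[ e_j: R \to R: (a,b) \mapsto r(h_j(a,b),b) \]
form a walk in $\Hom(R,R)$. Each fixes $\Delta$ pointwise and preserves second coordinates. We have $e_0 = \id$, while $e_\ell \neq \id$ as its image is $\Delta$.

Take the least $j$ with $e_j \neq \id$, and a vertex $v$ with $e_j(v) \neq v$. Then $v \notin \Delta$. As $e_j \sim \id$, every neighbour of $v$ in $R$ is a neighbour of $e_j(v)$. So $v \mapsto e_j(v)$ is a further one-sided fold, and we can continue until only $\Delta$ remains.
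\end{proof}

Fix such a dismantling. It has $m = |V(S)|-n \leq n^2-n$ folds. Say the $t^{th}$ fold sends $(a_t,b_t)$ to $(c_t,b_t)$. The composition of the first $t$ folds has the form $(a,b) \mapsto (s_t(a,b),b)$, and the maps $s_t$ have the following properties.
\begin{itemize}
\item[(S1)] $\pi_1 = s_0, s_1, \dots, s_m = \pi_2$ is a walk in $\Hom_B(S,H)$, and $s_t(a,a) = a$ for all $t$ and $a$.
\item[(S2)] If $s_{t-1}(a,b) \neq s_t(a,b)$, then $s_{t-1}(a,b) = a_t$ and $s_t(a,b) = c_t$, and $s_{t'}(a,b) \neq a_t$ for all $t' \geq t$.
\end{itemize}
The last assertion is where one-sidedness is used: we have $b = b_t$, and the pair $(a_t,b_t)$ is absent from the $t^{th}$ fold onwards.

\subsection{Characterisation by non-revisiting paths}\label{sub:paths}

\begin{proposition}\label{prop:paths}
Let $H$ be an $\NU$ graph. Any $\phi,\psi \in \Hom_B(G,H;p)$ are joined by a walk of length at most $n^2-n$ in $\Hom_B(G,H;p)$, and by a non-revisiting path in $\Col_B(G,H;p)$.
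\end{proposition}

\begin{proof}
Let $\phi_t = s_t \circ (\phi,\psi)$. By (S1), $\phi_0, \dots, \phi_m$ is a walk from $\phi$ to $\psi$, and each $\phi_t$ extends $p$. By (S2), a vertex that changes colour at step $t$ leaves the colour $a_t$ and never has it again. Resolving the edges of the walk does not alter the sequence of colours that any vertex goes through, so it gives a non-revisiting path.
\end{proof}

This proves $(1) \Rightarrow (4)$ and, with $p$ empty, $(1) \Rightarrow (2)$.

Now assume $(2)$. A non-revisiting path cannot move a vertex on which its two ends agree. So if its ends extend $p$, then it stays in $\Col_B(G,H;p)$. Let $L(v)$ be the set of colours that $v$ takes in members of $\Hom_B(G,H;p)$. The path moves $v$ at most $|L(v)|-1$ times, so its length is at most
\begin{equation}\label{eq:lists}
 \sum_{v \in V(G)} \bigl(|L(v)|-1\bigr) \leq (n-1)(n_G-|p|).
\end{equation}
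This proves $(2) \Rightarrow (3)$.

The proof of Lemma \ref{lem:onesided} shows that the one-sided folds can be chosen greedily. So the paths of Proposition \ref{prop:paths} can be found in time polynomial in $n$ and $n_G$, whatever the arity of the $\NU$ polymorphism.

\subsection{Bounding the arity}\label{sub:arity}

By Fact \ref{fact:trees}, the following gives $(1) \Rightarrow (5)$.

\begin{proposition}\label{prop:leaves}
A critical tree obstruction $(T,p)$ for an $\NU$ graph $H$ has at most $2^{n^2-n}$ leaves.
\end{proposition}

\begin{proof}
We may assume that $T$ has at least three leaves. We will encode all but one of them by distinct non-empty subsets of $\{1, \dots, m\}$.

For each leaf $x$, there is a homomorphism $f_x: T \to H$ that agrees with $p$ on all other leaves, since $T$ is critical and $H$ has no isolated vertex. Root $T$ at a leaf $y$. For any other leaf $x$, the maps $f_y$ and $f_x$ agree on a third leaf. As $T$ is connected, $(f_y,f_x)$ therefore maps $T$ into $S$.

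Let $T_v$ be the subtree formed by $v$ and its descendants. Call an $H$-colouring of $T_v$ {\em good} if it agrees with $p$ on all leaves of $T$, other than $y$, that lie in $T_v$. Let $A_v$ be the set of colours of $v$ in good colourings of $T_v$. If $v$ has children, then
\begin{equation}\label{eq:rec}
  A_v = \bigcap_{w \text{ a child of } v} N(A_w).
\end{equation}

Fix a leaf $x \neq y$, and let $\phi^x_t = s_t \circ (f_y,f_x)$. By (S1), these maps form a walk from $f_y$ to $f_x$, and they agree with $p$ on all leaves but $x$ and $y$. Let $v$ be on the $yx$-path of $T$. We have $f_y(v) \in A_v$. We also have $f_x(v) \notin A_v$, as otherwise we could replace $f_x$ on $T_v$ by a good colouring with the same value at $v$, and get an extension of $p$. So we may define
\[ \tau_x(v) = \min\{ t \mid \phi^x_t(v) \notin A_v \} \in \{1, \dots, m\}. \]

\begin{claim}
Let $v \neq x$ be on the $yx$-path, and let $w$ be its child on this path. Then $\tau_x(w) < \tau_x(v)$. Moreover, $w$ is the only child of $v$ for which $c_{\tau_x(v)} \notin N(A_w)$.
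\end{claim}

\begin{proof}[Proof of claim]\claimproof
If $w'$ is another child of $v$, then every $\phi^x_t$ is good on $T_{w'}$. So
\begin{equation}\label{eq:others}
  \phi^x_t(v) \in N(A_{w'}) \quad \text{for all $t$ and all children $w' \neq w$ of $v$.}
\end{equation}
For $1 \leq t \leq \tau_x(w)$ we have $\phi^x_t(v) \sim \phi^x_{t-1}(w) \in A_w$, and so $\phi^x_t(v) \in A_v$ by \eqref{eq:rec} and \eqref{eq:others}. Thus $\tau_x(v) > \tau_x(w)$.

At step $t = \tau_x(v)$ the colour of $v$ changes, so $\phi^x_t(v) = c_t$ by (S2). This colour is not in $A_v$. By \eqref{eq:rec} and \eqref{eq:others}, it lies outside $N(A_w)$ and inside every other $N(A_{w'})$.
\end{proof}

Let $\Theta_x$ be the set of values of $\tau_x$ on the $yx$-path. By the first part of the claim, listing $\Theta_x$ in decreasing order gives these values in the order in which they occur from $y$ to $x$. By the second part, a vertex $v \neq x$ of the path and the number $\tau_x(v)$ determine the next vertex. So, starting from $y$, we recover $x$ from $\Theta_x$. Hence there are at most $2^m-1$ leaves other than $y$.
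\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\subsection{Efficient dismantlings}

A dismantling of $S$ to $\Delta$ is {\em efficient} if each fold sends its vertex closer to $\Delta$. Siggers \cite[Theorem 4.7]{Sig} finds these for $3$-$\NU$ graphs, uses them to bound recolouring distances, and asks if they exist for all $\NU$ graphs. They do not, so they could not have replaced Lemma \ref{lem:onesided}.

\begin{example}
Let $H$ consist of two reflexive paths $u_1u_2u_3u_4$ and $v_1v_2v_3v_4$, and all edges $u_iv_j$. The set $K = \{u_2,u_3,v_2,v_3\}$ is a clique, and every other vertex is dominated by a member of $K$. So all off-diagonal pairs outside $K^2$ can be folded into $K^2$. After this, each off-diagonal $(a,b) \in K^2$ is dominated by $(b,b)$. By Fact \ref{fact:square}, $H$ is an $\NU$ graph.

The pair $(u_1,u_4)$ is adjacent to itself, to $(v_1,v_1)$, and to $(v_4,v_4)$. An efficient dismantling must therefore fold it onto a pair $(z,z)$, where $z$ is adjacent to $u_1,u_4,v_1$ and $v_4$. There is no such $z$.
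\end{example}

\section{Sharpness of the bounds}\label{sect:sharp}

The bound on recolouring length is attained by paths.

\begin{example}\label{ex:path}
Let $H$ be the reflexive path on $n$ vertices, for which the median is a $3$-$\NU$ polymorphism. Let $G$ be any reflexive graph, and let $p$ be empty. A looped vertex can only be recoloured to an adjacent colour. So the constant maps to the two ends of $H$ are at distance at least $(n-1)n_G$ in $\Col(G,H)$.
\end{example}

The rest of the section proves Theorem \ref{thm:lower}. We use two cyclic counters, each of linear size, whose joint period is quadratic. A precoloured tree will run through almost the whole period, branching at every step. The branching uses two copies of each value of one counter; a similar doubling appears in the binary structures of \cite{BD}. The main task is to do this with a single symmetric relation while keeping an $\NU$ polymorphism.

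\subsection{A construction of ${\rm NU}$ graphs}

Let $F$ be a reflexive graph. A {\em separator} is a pair $(P,Q)$ of disjoint subsets of $V(F)$. It {\em separates} two vertices if one is in $P$ and the other is in $Q$. Suppose that separators $(P_1,Q_1), \dots, (P_\kappa,Q_\kappa)$ are given, with $\kappa \geq 2$. An ordered pair of distinct vertices of $F$ is {\em live} if none of these separates it. Let $D$ be the digraph on the live pairs in which
\[ (a,b) \to (a',b') \quad \text{if} \quad a \sim a', \quad b \sim b' \quad \text{and} \quad a \not\sim b'. \]
A loop of $D$ counts as a directed cycle. A {\em cell} is a maximal subset of $V(F)$ in which no two vertices are separated.

Form $F^+$ from $F$ by adding looped vertices $u_j, u'_j, z_j$ for $j = 1, \dots, \kappa$. Join $u_j$ to $V(F) \setminus P_j$, and join $u'_j$ to $V(F) \setminus Q_j$. Then join $z_j$ to all vertices of $F^+$ except $u_j$ and $u'_j$. The graph $F^+$ is reflexive and connected.

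\begin{lemma}\label{lem:gadget}
Every cell is the set of common neighbours of some set of vertices of $F^+$. If $D$ has no directed cycle, then $F^+$ is an $\NU$ graph.
\end{lemma}

\begin{proof}
Let $W$ be the set of all the $u_j$ and $u'_j$. Given a cell $C$, let $U$ be the set of vertices in $W$ that are adjacent to all of $C$. For each $j$, the cell misses $P_j$ or $Q_j$, so $U$ contains $u_j$ or $u'_j$. Thus no $z_j$ is a common neighbour of $U$. Nor is any vertex of $W$, as $|U| \geq 2$ and distinct vertices of $W$ are non-adjacent. Finally, a vertex $a \in V(F) \setminus C$ is separated from some $c \in C$; say $a \in P_j$ and $c \in Q_j$, the other case being symmetric. Then $C$ misses $P_j$, so $u_j \in U$, and $a \not\sim u_j$. So the common neighbours of $U$ are exactly the vertices of $C$.

For the second statement we dismantle $(F^+)^2$ to its diagonal $\Delta$ in three stages, and apply Fact \ref{fact:square}. Let $V' = V(F^+) \setminus W$.

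First, $u_j$ and $u'_j$ are dominated in $F^+$ by $z_i$, for any $i \neq j$. So each off-diagonal pair with a coordinate in $W$ is dominated by a pair in $V' \times V'$. Folding these pairs leaves $\Delta \cup (V' \times V')$.

Second, let $(a,b)$ be a remaining off-diagonal pair that is not live. For some $j$, either $z_j \in \{a,b\}$ or $(P_j,Q_j)$ separates $a$ and $b$. In both cases $(a,b)$ is adjacent to neither $(u_j,u_j)$ nor $(u'_j,u'_j)$. Every other remaining vertex is adjacent to $(z_j,z_j)$, which therefore dominates $(a,b)$. Folding these pairs leaves $\Delta$ and the live pairs.

Third, while live pairs remain, choose one, $(a,b)$, with no arc of $D$ to a remaining live pair. Let $(a',b')$ be a remaining neighbour of $(a,b)$, so $a \sim a'$ and $b \sim b'$. Then $a \sim b'$: this is clear if $a'=b'$, and otherwise it holds as there is no arc to $(a',b')$. So $(a,a)$ dominates $(a,b)$, and we fold it.
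\end{proof}

\subsection{The graphs $H_q$}

Fix $q \geq 1$, and let
\[ \alpha = 5(2q+1), \qquad \beta = 5q, \qquad M = 5q(2q+1). \]
So $\alpha$ and $\beta$ have greatest common divisor $5$ and least common multiple $M$. The graph $F$ has vertices $x_i$ for $i \in \mathbb{Z}_\alpha$, and $y^1_j, y^2_j$ for $j \in \mathbb{Z}_\beta$. Integer subscripts are reduced modulo $\alpha$ or $\beta$ as appropriate. The {\em layer} of a vertex is its subscript modulo $5$.

Each layer is a reflexive clique. Of two vertices in different layers, exactly one, say $b$, is $e \in \{1,2\}$ layers above the other, $a$, modulo $5$. We make $a$ and $b$ adjacent {\em unless} one of the following holds.
\begin{itemize}
\item[(N1)] $a = x_i$ and $b = x_{i'}$, with $i' \neq i+e$ in $\mathbb{Z}_\alpha$.
\item[(N2)] $b = y^e_j$, for this same $e$, and $a \notin \{y^1_{j-e}, y^2_{j-e}\}$.
\end{itemize}

For each binary digit of the layer number, take the separator that splits $V(F)$ according to this digit. Likewise split the $x$-vertices by each binary digit of their subscript, and split the $y$-vertices by each binary digit of theirs. Lastly take $(\{x_t\},\{y^1_t,y^2_t\})$ for $t = M-1$ and $t = M$. This makes $O(\log q)$ separators, so the graph $H_q = F^+$ has $20q + O(\log q)$ vertices.

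By the Chinese Remainder Theorem, an $x$-vertex and a $y$-vertex in the same layer can be written as $x_t$ and $y^\delta_t$ for a unique $t \in \{1, \dots, M\}$. So the live pairs are
\begin{itemize}
\item the {\em positive} pairs $(x_t,y^\delta_t)$, where $\delta \in \{1,2\}$ and the {\em time} $t$ satisfies $1 \leq t \leq M-2$,
\item their reverses, the {\em negative} pairs, and
\item the pairs $(y^1_j,y^2_j)$ and $(y^2_j,y^1_j)$.
\end{itemize}
In particular, $C_t = \{x_t,y^1_t,y^2_t\}$ is a cell for $1 \leq t \leq M-2$.

\begin{lemma}\label{lem:HqNU}
The graph $H_q$ is an $\NU$ graph.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:gadget} it is enough to show that $D$ has no directed cycle. Each live pair lies in one layer. The ends of an arc $(a,b) \to (a',b')$ lie in different layers, as $a \not\sim b'$. Call the arc {\em upward} if its head is $e \in \{1,2\}$ layers above its tail, and {\em downward} otherwise.

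\begin{claim}
The tail of an upward arc is positive. If the head is also positive, then it has a larger time than the tail.
\end{claim}

\begin{proof}[Proof of claim]\claimproof
If $a \not\sim b'$ because of (N1), then $a$ is an $x$-vertex. If it is because of (N2), then $b' = y^e_j$, and the set $\{y^1_{j-e},y^2_{j-e}\}$ does not contain $a$. It does contain $b$, as $b \sim b'$. Since $(a,b)$ is live, $a$ is again an $x$-vertex. So $(a,b)$ is positive, of time $t$ say.

Suppose that $(a',b')$ is positive of time $t'$. From $a \sim a'$ and (N1) we get $t' \equiv t+e \pmod \alpha$. From $a \not\sim b'$ we get $b' = y^e_{t'}$, and then $b \sim b'$ and (N2) give $t' \equiv t+e \pmod \beta$. So $t' \equiv t+e \pmod M$. Both numbers lie in $\{1, \dots, M\}$, so $t' = t+e$.
\end{proof}

The map $(a,b) \mapsto (b,a)$ reverses the arcs of $D$; that is, $(a,b) \to (a',b')$ if and only if $(b',a') \to (b,a)$. So the claim implies that the head of a downward arc is negative. An arc with a positive head is thus upward, and comes from a positive pair of smaller time. Hence no directed cycle contains a positive pair. By reversal, none contains a negative pair. But every arc has a positive tail or a negative head, so there is no directed cycle.
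\end{proof}

\subsection{The proof of Theorem \ref{thm:lower}}

Let $T_1$ and $T_2$ be one-vertex rooted trees, labelled $1$ and $2$. For $t \geq 3$, let $T_t$ have a root labelled $t$, whose two children are the roots of disjoint copies of $T_{t-1}$ and $T_{t-2}$. Put $K = M-2$, and let $X$ be the set of leaves of $T_K$. Then $|X|$ is the $K^{th}$ Fibonacci number, so $|X| \geq \rho^{K-2}$, where $\rho = (1+\sqrt5)/2$.

We build a precoloured tree $(G,p)$ from $T_K$. To each vertex labelled $t$ attach pendant vertices, precoloured with a set whose common neighbourhood is $C_t$. Such a set exists by Lemma \ref{lem:gadget}. To the root attach one more pendant vertex, precoloured $y^1_{K+1}$. By (N2), this restricts the root to the colours $y^1_K$ and $y^2_K$. Say that a vertex labelled $t$ is {\em plain} in a colouring if it has the colour $x_t$.

\begin{lemma}\label{lem:tree}
No member of $\Hom(G,H_q;p)$ makes all of $X$ plain. For each $w \in X$, some member $f_w$ makes all of $X \setminus \{w\}$ plain.
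\end{lemma}

\begin{proof}
In an extension of $p$, a vertex labelled $t$ has its colour in $C_t$. By (N2), $y^e_t \not\sim x_{t-e}$ for $e = 1,2$. So a vertex with two plain children is plain. If all of $X$ were plain, then the root would be plain, which it cannot be.

To define $f_w$, make all vertices of $T_K$ off the path from $w$ to the root plain. Give $w$ the colour $y^1_t$, where $t$ is its label. Give any other vertex of the path the colour $y^e_t$, where $t$ is its label and $t-e$ is the label of its child on the path. The pendant edges are preserved. Each edge of $T_K$ is mapped to a pair of one of the forms
\[ x_{t-e}\,x_t, \qquad y^\delta_{t-e}\,y^e_t, \qquad x_{t-e}\,y^{3-e}_t, \]
where $e,\delta \in \{1,2\}$. Neither (N1) nor (N2) applies to these, so all are edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take $q$ largest such that $H_q$ has at most $n$ vertices. Then $q = (1-o(1))n/20$, and so $K = (1-o(1))n^2/40$. The graph $H_q$ is connected and reflexive, and it is an $\NU$ graph by Lemma \ref{lem:HqNU}.

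Suppose that $H_q$ has an $\NU$ polymorphism of arity at most $|X|$. Adding dummy arguments, we get one of arity exactly $|X|$. Applying it pointwise to the maps $f_w$, for $w \in X$, gives an extension of $p$. Each vertex of $X$ is plain in all but at most one of the $f_w$, so it is plain in this extension. This contradicts Lemma \ref{lem:tree}. As $(\log_2\rho)/40 > 1/58$, statement $(1)$ follows.

For $(2)$, choose $w,w' \in X$ whose paths from the root have the labels
\[ K,K-1,K-2,\dots,2 \qquad \text{and} \qquad K,K-2,K-3,\dots,2 \]
respectively. They are at distance $d = 2K-5$. Extend $p$ to $p'$ by making $X \setminus \{w,w'\}$ plain. Both $f_w$ and $f_{w'}$ extend $p'$. If they were at distance at most $d$ in $\Hom(G,H_q;p')$, then this reflexive graph would contain a walk $f_{w'} = g_0, g_1, \dots, g_d = f_w$. As in \cite[Section 4]{LLT07}, we spread the walk along $G$, setting
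\[ g(v) = g_{i(v)}(v), \quad \text{where } i(v) = \min(d, d_G(w,v)). \]
The values of $i$ at adjacent vertices differ by at most $1$, so $g$ is a homomorphism. It extends $p'$, and it has $g(w) = f_{w'}(w)$ and $g(w') = f_w(w')$. So it makes all of $X$ plain, contradicting Lemma \ref{lem:tree}. The diameter is therefore at least $2K-4 = (1-o(1))n^2/20$, which gives $(2)$.

For the bipartite statement, take $q$ largest such that $H_q$ has at most $n/2$ vertices, and consider $K_2 \times H_q$. It is connected and bipartite, and as a product of $\NU$ graphs it is an $\NU$ graph. Fix a homomorphism $\chi$ from the tree $G$ to $K_2$. We lift $p$, $p'$ and the $f_w$ by pairing them with $\chi$. Both arguments above then produce a $(K_2 \times H_q)$-colouring of $G$ whose projection to $H_q$ contradicts Lemma \ref{lem:tree}. Now $K = (1-o(1))n^2/160$, which multiplies the two constants by $4$.
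\end{proof}

\section{Shortest Path Reconfiguration}\label{sect:SPR}

The vertices of $\SP(H,u,v)$ are the shortest $uv$-paths of $H$, and two of them are adjacent when they differ in exactly one vertex. Loops of $H$ play no part in this. For general graphs, the components of $\SP(H,u,v)$ can have exponential diameter \cite{KMM11}. For a $k$-$\NU$ graph with $d = d_H(u,v)$, the diameter is at most $(k-2)\binom{d+1}{2}$ by \cite[Corollary 5.2]{Sig}. Theorem \ref{thm:lower} shows that $k$ may be very large here. Non-revisiting paths give a bound that does not involve it.

\begin{corollary}\label{cor:SPR}
Let $H$ be a connected graph that becomes an $\NU$ graph when loops are added to some set of its vertices. Let $d = d_H(u,v)$, and let $I$ be the set of vertices that lie on shortest $uv$-paths. Then $\SP(H,u,v)$ has diameter at most
\[ |I|-d-1 \leq n-d-1. \]
\end{corollary}

\begin{proof}
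Add the loops. Let $G$ be the loopless path $v_0v_1 \dots v_d$, and let $p$ send $v_0$ to $u$ and $v_d$ to $v$. If $H$ is bipartite, put $v_0$ in the class of $u$. Then $\SP(H,u,v) = \Col_B(G,H;p)$. The set $L(v_i)$ consists of the vertices of $I$ at distance $i$ from $u$. These $d+1$ sets partition $I$, so the sum in \eqref{eq:lists} is $|I|-d-1$.
\end{proof}

\begin{example}
Let $H$ be the square grid on $\{0,\dots,a\} \times \{0,\dots,b\}$, which is an $\NU$ graph (see \cite{Sig}), and let $u = (0,0)$ and $v = (a,b)$. Each step in $\SP(H,u,v)$ changes the area below the path by $1$. So the two shortest paths along the boundary are at distance at least
\[ ab = (a+1)(b+1) - (a+b) - 1 = n-d-1. \]
Thus the bound of Corollary \ref{cor:SPR} is attained by every such grid.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB17} L. Barto and J. Bul\'in. Deciding absorption in relational structures. {\em Algebra Universalis} 78 (2017), 3--18.

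\bibitem{BD} L. Barto and O. Draganov. The minimal arity of near unanimity polymorphisms. {\em Math. Slovaca} 69 (2019). arXiv:1712.01731.

\bibitem{BFHHM} R. Brewster, T. Feder, P. Hell, J. Huang and G. MacGillivray. Near-unanimity functions and varieties of reflexive graphs. {\em SIAM J. Discrete Math.} 22 (2008), 938--960.

\bibitem{BBDL21} R. Brice\~no, A. Bulatov, V. Dalmau and B. Larose. Dismantlability, connectedness, and mixing in relational structures. {\em J. Combin. Theory Ser. B} 147 (2021), 37--70.

\bibitem{BW00} G. Brightwell and P. Winkler. Gibbs measures and dismantlable graphs. {\em J. Combin. Theory Ser. B} 78 (2000), 141--166.

\bibitem{NU2} T. Feder, P. Hell, B. Larose, M. Siggers and C. Tardif. Graphs admitting $k$-NU operations. Part 2: The irreflexive case. {\em SIAM J. Discrete Math.} 28 (2014), 817--834.

\bibitem{KMM11} M. Kami\'nski, P. Medvedev and M. Milani\v{c}. Shortest paths between shortest paths and independent sets. arXiv:1008.4563 (2010).

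\bibitem{LLT07} B. Larose, C. Loten and C. Tardif. A characterisation of first-order constraint satisfaction problems. {\em Log. Methods Comput. Sci.} 3 (4:6) (2007), 1--22.

\bibitem{LLZ05} B. Larose, C. Loten and L. Z\'adori. A polynomial-time algorithm for near-unanimity graphs. {\em J. Algorithms} 55 (2005), 177--191.

\bibitem{Sig} M. Siggers. A Brightwell-Winkler type characterisation of NU graphs. arXiv:2208.04071 (2022).

\bibitem{Zhuk} D. Zhuk. The existence of a near-unanimity function is decidable. {\em Algebra Universalis} 71 (2014), 31--54.

\end{thebibliography}

\end{document}
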